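\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\hh}{{\mathbf h}}
\newcommand{\nm}[1]{\left\|#1\right\|_*}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Pathwise uniqueness for Brownian motion with a local time drift,
and the genealogical forest of a population with competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a large population whose members reproduce and compete with each
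other. Starting from a mass $x$ of ancestors, its size is modelled by the
equation
\begin{equation}\label{pop}
Z^x_t=x+\int_0^tf(Z^x_u)du+2\int_0^t\int_0^{Z^x_u}W(du,dv),
\end{equation}
driven by a space--time white noise $W$. Le and Pardoux \cite{LP} assume that
$f$ is continuous, that $f(0)=0$, and that $f(x)-\theta x$ is nonincreasing
for some $\theta\ge0$ (their condition (H1)). They give integral tests which
decide whether the height and the total mass of the genealogical forest stay
bounded as $x\to\infty$.

Those two quantities can be read from $Z^x$. The forest itself is coded, in
the manner of Aldous \cite{Al}, by its exploration process $H$, which visits
the individuals from left to right and records their heights. By the work of
Le, Pardoux, Wakolbinger \cite{LPW}, Pardoux, Wakolbinger \cite{PW} and Ba,
Pardoux \cite{BP}, this process solves
\begin{equation}\label{explo}
H_s=B_s+\frac12L_s(0)+\frac12\int_0^sf'\big(L_u(H_u)\big)du,
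\end{equation}
where $B$ is a Brownian motion and $L_s(y)$ is the local time of $H$ at level
$y$. Here $L_u(H_u)$ is the mass of the competitors of the individual visited
at time $u$.

In all of these papers \eqref{explo} is solved in the weak sense, by
Girsanov's theorem, so that the forest is defined through its law only. The
obstacle, pointed out by Li, Pardoux, Wakolbinger \cite[Section 4.3]{LiPW}, is
that the drift is not Lipschitz in $H$ for any of the usual distances between
paths. It is thus natural to ask whether the noise $B$ determines the forest.
Girsanov's theorem cannot settle this: Tsirelson \cite{Ts} found an equation
with a bounded drift, depending on the past, which has no strong solution.

We prove that $B$ does determine the forest, for every locally Lipschitz $f$.
In fact we treat the two equations
\begin{align}
H_s&=x_0+B_s+K_s+\int_0^sg\big(H_u,L_u(H_u)\big)du,\label{refl}\\
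H_s&=x_0+B_s+\int_0^sg\big(H_u,L_u(H_u)\big)du.\label{free}
\end{align}
In the first one $H\ge0$, and $K$ is continuous, nondecreasing, null at $0$,
and grows only when $H=0$; then $K=\frac12L(0)$. The second one was introduced
in 1987 by Norris, Rogers, Williams \cite{NRW} as a model of a self--avoiding
path. Raimond, Schapira \cite{RS} studied it under the name of excited
Brownian motion. These authors also work with weak solutions. All that we ask
of $g$ is

\medskip
\textbf{Hypothesis (H):} $g:\R\times\R_+\to\R$ is Borel measurable and
bounded on compact sets.
\medskip

Under (H), \emph{pathwise uniqueness holds for \eqref{refl} and \eqref{free},
and both equations have a strong solution up to the explosion time}. To our
knowledge this was not known even for the logistic interaction, where
$g(y,\ell)$ is an affine function of $\ell$.

When $g$ does not depend on $\ell$, the result for \eqref{free} is contained
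in Zvonkin's theorem \cite{Zv}. We borrow his idea of trading an irregular
drift for a stochastic integral. Strong solutions are also known when the
drift is a function of the local time at one fixed level (Barlow, Burdzy,
Kaspi, Mandelbaum \cite{BBKM}), and for Brownian motion perturbed at its
extrema (Chaumont, Doney \cite{CD}, Davis \cite{Da}). In those cases the
memory of the process is finite dimensional, whereas here it is the whole
profile $L_s(\cdot)$. For singular self--interactions with a sufficiently
rough noise see Friesen \cite{Fr}, and for a construction in law of the
self--repelling Brownian polymer see Giles, Gr\"afner \cite{GG}.

Section \ref{sec2} is devoted to an inequality for stochastic integrals whose
integrand depends on future local times (Theorem \ref{th1}). Section
\ref{sec3} deduces from it our main result, Theorem \ref{th2}, and then the
continuity of the solution in $g$ (Theorem \ref{th3}) and the application to
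the forest. Both sections open with preliminaries. Section \ref{sec4}
contains examples, one of which shows that (H) cannot be replaced by
$g\in L^p$ with $p<2$. We leave open the case of unbounded $g\in L^p$ with
$p\ge2$, and that of the functions $f$ which satisfy (H1) without being
locally Lipschitz.

\begin{remark}
Here is a heuristic reason for the result. The drift accumulated up to time
$s$ equals $\int G(y,L_s(y))dy$, where $\partial_\ell G=g$. If two
Brownian--like paths are at distance $\varepsilon$, their local times differ
by about $\sqrt\varepsilon$, which is too much for Gronwall's lemma. But this
difference oscillates in $y$ on the scale $\varepsilon$. The difference of the
drifts is therefore like a sum of $1/\varepsilon$ terms of size
$\varepsilon^{3/2}$ with random signs, and should be of order $\varepsilon$.
The difficulty is that these terms carry the weights $g(y,L_s(y))$, which
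anticipate the signs and have no regularity. Theorem \ref{th1} says that the
cancellation takes place nevertheless.
\end{remark}

\section{Stochastic integrals which anticipate the local time}\label{sec2}
\subsection{Preliminaries}

The letter $C$ denotes a numerical constant, whose value may change from line
to line. Filtrations satisfy the usual conditions. The local times of a
continuous semimartingale $X$ are taken right--continuous in the level, so
that Tanaka's formula reads
$d(X_s-y)^+=\one_{\{X_s>y\}}dX_s+\frac12dL_s(y)$. If $d\langle X\rangle_s=ds$,
then for Borel $F\ge0$ (see \cite[Exercise VI.1.15]{RY})
\begin{equation}\label{occ}
\int_0^sF(u,X_u)du=\int_\R dy\int_0^sF(u,y)dL_u(y).
\end{equation}

Let $(P^d_r)_{r\ge0}$ be the semigroup of the squared Bessel process of
dimension $d$. Its generator is $\mathcal A_d=2a\partial_a^2+d\,\partial_a$,
and (see \cite[Chapter XI]{RY})
\[
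\int e^{-\alpha b}P^d_r(a,db)
=(1+2\alpha r)^{-d/2}\exp\Big(-\frac{\alpha a}{1+2\alpha r}\Big).
\]
Let $\mathcal S$ be the set of $C^\infty$ functions on $\R_+$ which vanish on
$[1,\infty)$. The following facts are read from this Laplace transform. For
$r,r'\geq0$ with $r+r'>0$,
\begin{equation}\label{mix}
P^2_rP^0_{r'}=\frac r{r+r'}P^2_{r+r'}+\frac{r'}{r+r'}P^0_{r+r'}.
\end{equation}
For $r>0$ and $\phi\in\mathcal S$,
\begin{gather}
(P^d_r\phi)'=P^{d+2}_r\phi'=\frac1{2r}\big(P^{d+2}_r\phi-P^d_r\phi\big),
\label{der}\\
\int_0^\infty da\,P^2_r(a,db)=db,\qquad
\int_0^\infty da\,P^0_r(a,db)=db+2r\delta_0(db),\label{leb}\\
P^d_r(a,[0,1])\le e^{1-a/(1+2r)}.\label{tail}
\end{gather}
In particular $P^d_r\phi$ is smooth on $\R_+$, and all its derivatives decay
exponentially.

For a smooth function $v$ on $\R_+$ we set $\nabla v(a)=v'(a)$ if $a>0$, and
$\nabla v(0)=v(0)$. We also define the measures
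$\nu_\alpha(da)=\delta_0(da)+a^\alpha da$ on $\R_+$.

\begin{lemma}\label{smooth}
There is a finite measure $\pi$ on $\R_+$ such that for $d\in\{0,2\}$ and all
$\phi\in\mathcal S$,
\[
\int_0^1dr\int(\nabla P^d_r\phi)^2d\nu_{1/2}\le\int\phi^2d\pi .
\]
\end{lemma}
\begin{proof}
Let $v_r=P^d_r\phi$. It suffices to bound in this form each of the
contributions of $\{a=0\}$, $\{0<a<r\}$ and $\{a\ge r\}$. For the first one we
use $v_r(0)^2\le P^d_r(\phi^2)(0)$. For the second one, \eqref{der} gives
\[
(v_r')^2\le\frac1{2r^2}(P^{d+2}_r+P^d_r)(\phi^2),\qquad\text{while}\qquad
\int_0^1\frac{dr}{r^2}\int_0^r\sqrt a\,da<\infty .
\]
For the third one, let $m=(a+r)^{-1/2}$. Since
$\partial_r(v_r^2)=\mathcal A_d(v_r^2)-4a(v_r')^2$, integration by parts gives
\begin{multline*}
\frac d{dr}\int_0^\infty mv_r^2da+4\int_0^\infty am(v_r')^2da\\
=\frac{2-d}{\sqrt r}v_r(0)^2
+\int_0^\infty\big(\partial_rm+2a\partial_a^2m+(4-d)\partial_am\big)v_r^2da .
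\end{multline*}
The last bracket is at most $\frac{d-2}2(a+r)^{-3/2}\le0$, and
$v_r(0)=\phi(0)$ if $d=0$. Hence
\[
4\int_0^1dr\int_0^\infty am(v_r')^2da
\le\int_0^1\frac{\phi(a)^2}{\sqrt a}da+4\phi(0)^2 .
\]
Finally $am\ge\sqrt{a/2}$ when $a\ge r$.
\end{proof}

Let now $\lambda_s(y)$ be the local times of a Brownian motion on $\R$
started from $x$. For $c\in\R$, define a measure on profiles $\lambda(\cdot)$
by
\[
\M^c_x[F]=\E_x\int_0^\infty F(\lambda_s)\,d\lambda_s(c).
\]
Split the path at its hitting time of $c$. The two Ray--Knight theorems and
the additivity of squared Bessel processes \cite[Chapter XI, \S1--2]{RY} give
the following description. Under $\M^c_x$, the distribution of $\lambda(c)$ is
Lebesgue measure on $\R_+$. Given $\lambda(c)$, the profile evolves away from
$c$, independently on the two sides, as a squared Bessel process of dimension
$2$ between $c$ and $x$, and of dimension $0$ elsewhere.

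As $P^2_r$ is symmetric for Lebesgue measure, the same description holds with
$x$ and $c$ exchanged. So the law of $\lambda(y)$ given $\lambda(x)=a$ is
$\Pi^c_{x,y}(a,\cdot)$, where
\[
\Pi^c_{x,y}=P^2_rP^0_{|x-y|-r},
\]
and $r$ is the length of the intersection of the segments joining $x$ to $y$
and $x$ to $c$. By \eqref{mix},
\begin{equation}\label{conv}
\Pi^c_{x,y}\ \text{ is a convex combination of }\ P^0_{|x-y|}\
\text{ and }\ P^2_{|x-y|}.
\end{equation}
Hence, by \eqref{leb},
\begin{equation}\label{marg}
\M^c_x[\lambda(y)\in db]\le db+2|x-y|\delta_0(db).
\end{equation}

\begin{lemma}\label{green}
Let $c,y,z$ be distinct real numbers, let $\phi,\psi\in\mathcal S$, and set
\[
U(x,\ell,\ell')=\M^c_x\big[\phi(\ell+\lambda(y))\,\psi(\ell'+\lambda(z))\big].
\]
Denote by $\partial_xU$ the left derivative in $x$.
\begin{itemize}
\item[\rm 1)] For any continuous semimartingale $X$ with local times $L$,
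\begin{align*}
dU(X_s,L_s(y),L_s(z))={}&\partial_xU(X_s,L_s(y),L_s(z))dX_s\\
&-\phi(L_s(y))\psi(L_s(z))dL_s(c).
\end{align*}
\item[\rm 2)] If $x<y\wedge z$, then
$\partial_xU=-2\phi(\ell)\psi(\ell')\one_{\{x>c\}}$.
\item[\rm 3)] Let $x\notin\{c,y,z\}$, $v=\Pi^c_{x,y}[\phi(\ell+\cdot)]$ and
$\bar v=\Pi^c_{x,z}[\psi(\ell'+\cdot)]$. Then
\[
\partial_xU=\sigma_0\,v(0)\bar v(0)+\sigma_1\int_0^\infty v'(a)\bar v(a)da,
\]
where $\sigma_0,\sigma_1\in\{-2,0,2\}$ depend only on the signs of $c-x$,
$y-x$ and $z-x$.
\end{itemize}
\end{lemma}
\begin{proof}
1) By \eqref{marg}, $U$ is finite and smooth in $(\ell,\ell')$. Apply the
strong Markov property at the hitting time of $\{c,y,z\}$. We see that
$U(\cdot,\ell,\ell')$ interpolates linearly between its values at these three
points, and is constant on the two unbounded intervals. Thus
\[
U=U_0(\ell,\ell')+\sum_{p\in\{c,y,z\}}U_p(\ell,\ell')(x-p)^+
\]
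with smooth coefficients. Tanaka's formula gives the stated identity, up to an
additional term $\sum_pe_p(L_s(y),L_s(z))dL_s(p)$, where the $e_p$ are
continuous functions which do not depend on $X$. If $X$ is a Brownian motion,
the Markov property shows that
\[
U(X_s,\ell+L_s(y),\ell'+L_s(z))
+\int_0^s\phi(\ell+L_u(y))\psi(\ell'+L_u(z))dL_u(c)
\]
is a martingale. Starting $X$ from $p$, we deduce that $e_p(\ell,\ell')=0$.

2) If $x\le c$, the left derivative vanishes by the above. Suppose
$c<x<p:=y\wedge z$. The mean local time at $c$ before hitting $p$ is
$2(p-x)$, so that
$U(x,\ell,\ell')=U(p,\ell,\ell')+2(p-x)\phi(\ell)\psi(\ell')$.

3) By symmetry we may assume $c<x$. If $y,z<x$, then $\partial_xU=0$. If
$y,z>x$, then $v(0)=\phi(\ell)$ and $\bar v(0)=\psi(\ell')$, and we use 2). If
$z<x<y$, conditional independence gives $U=\int v\bar v\,da$. Moreover
$\partial_xv=-\mathcal A_0v$ and $\partial_x\bar v=\mathcal A_2\bar v$. Since
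$\mathcal A_2=2\partial_a(a\partial_a)$ is symmetric,
\[
\partial_xU=\int_0^\infty\bar v\,(\mathcal A_2-\mathcal A_0)v\,da
=2\int_0^\infty v'\bar v\,da .
\]
If $y<x<z$, the same computation gives
$\partial_xU=2\int v\bar v'da=-2v(0)\bar v(0)-2\int v'\bar v\,da$.
\end{proof}

\subsection{The main estimate}

Let $B$ be a Brownian motion in some filtration, $\tau$ a bounded stopping
time and $\eta\in[0,1)$. We consider a process
\[
X_s=x_0+B_s+K_s,\qquad 0\le s\le\tau,
\]
with values in $[0,1]$ and local times $L$. Here $K$ is adapted, continuous,
nondecreasing and null at $0$, and $dK$ is carried by $\{s:X_s\le\eta\}$. Let
$k_s(y)$, $y\in[0,1]$, be bounded and measurable for the product of the
predictable and Borel $\sigma$--fields. We set
\[
w_s(y)=\int_0^sk_u(y)dB_u,\qquad \kappa_s=\int_0^1|k_s(y)|dy,
\]
with a jointly measurable version of $w$.

Let $\mathcal T_\eta$ be the set of Borel functions $h(y,\ell)$ on
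$[0,1]\times\R_+$ such that $h(y,\cdot)\in\mathcal S$ for all $y$,
$h(y,\cdot)=0$ for $y\le\eta$, and each $\partial_\ell^jh$, $j\ge0$, is
bounded. For such an $h$ define
\[
\Xi_s(h)=\int_0^1h(y,L_s(y))\,w_s(y)\,dy .
\]

\begin{theorem}\label{th1}
There is a numerical constant $C$ such that for all $h\in\mathcal T_\eta$,
\[
\E\int_0^\tau\Xi_s(h)^2\,(ds+dK_s)\le C\,\|h\|_\infty^2\;
\E\int_0^\tau\kappa_s^2\,ds .
\]
\end{theorem}

No derivative of $h$ appears on the right, and $k_s$ enters through its $L^1$
norm. Integrals of one local time against another in the space variable were
studied by Rogers, Walsh \cite{RW}. Stochastic calculus in the space variable
is not available here, because $k$ is an arbitrary process adapted in time.

\begin{proof}
Let $I=\E\int_0^\tau\kappa_s^2ds$, and for $c\in[-1,1]$ let
\[
N(c,h)=\E\int_0^\tau\Xi_s(h)^2\big(dL_s(c)+2\,\one_{\{X_s>c\}}dK_s\big).
\]
We shall prove that $N(c,h)\le C\|h\|_\infty^2I$. The theorem follows by
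integrating over $c\in[0,1]$, using \eqref{occ}, and by taking $c=-1$. Note
that $K_\tau$, $L_\tau(c)$ and $\sup_{s\le\tau}|w_s(y)|$ have moments of all
orders, bounded uniformly in $c$ and $y$.

\emph{Step 1: an energy inequality.} Let $y,z\in(\eta,1]$ be such that
$c,y,z$ are distinct. Take $\phi=h(y,\cdot)$ and $\psi=h(z,\cdot)$ in Lemma
\ref{green}. Write $U^{y,z}_s$ and $\partial_xU^{y,z}_s$ for the values of $U$
and $\partial_xU$ at $(X_s,L_s(y),L_s(z))$. They are bounded uniformly in
$s,y,z$. By parts 1) and 2) of that lemma,
\[
dU^{y,z}_s=\partial_xU^{y,z}_sdB_s
-h(y,L_s(y))h(z,L_s(z))\big(dL_s(c)+2\,\one_{\{X_s>c\}}dK_s\big).
\]
The kernel $U_s^{y,z}$ is nonnegative definite, since for
$\xi\in L^1(0,1)$,
\begin{equation}\label{pos}
\iint U^{y,z}_s\xi(y)\xi(z)dydz
=\M^c_{X_s}\Big[\Big(\int_0^1h(z,L_s(z)+\lambda(z))\xi(z)dz\Big)^2\Big].
\end{equation}
We apply It\^o's formula to $U^{y,z}_sw_s(y)w_s(z)$, take expectations, and
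integrate in $(y,z)$. The terminal term is nonnegative by \eqref{pos}, so that
\begin{equation}\label{energy}
N(c,h)\le\E\int_0^\tau\big(Q_s(c,h)+2J_s(c,h)\big)ds,
\end{equation}
where
\[
Q_s=\iint U^{y,z}_sk_s(y)k_s(z)dydz,\qquad
J_s=\iint\partial_xU^{y,z}_sw_s(y)k_s(z)dydz .
\]
By \eqref{pos}, the Cauchy--Schwarz inequality and \eqref{marg},
\begin{equation}\label{Q}
Q_s\le\kappa_s\int_0^1|k_s(z)|
\Big(\int_0^1h(z,b)^2db+2h(z,L_s(z))^2\Big)dz .
\end{equation}

To bound $J_s$, define for $x\in[0,1]$ and $a\ge0$ the new test functions
\[
h^{c,x,\pm,a}(y,\ell)=\one_{\{\pm(y-x)>0\}}\,
\nabla\big(\Pi^c_{x,y}[h(y,\ell+\cdot)]\big)(a).
\]
They belong to $\mathcal T_\eta$ by \eqref{conv} and \eqref{der}. Let also
$\bar v_{s,z}=\Pi^c_{X_s,z}[h(z,L_s(z)+\cdot)]$. Fix $z$, and integrate in $y$
separately over $\{y>X_s\}$ and $\{y<X_s\}$. On each of these sets the
coefficients $\sigma_0,\sigma_1$ of Lemma \ref{green} are constant. Hence for
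almost every $s$,
\begin{equation}\label{J}
|J_s|\le2\int_0^1dz\,|k_s(z)|\sum_\pm\int
\big|\Xi_s(h^{c,X_s,\pm,a})\big|\,|\bar v_{s,z}(a)|\,\nu_0(da).
\end{equation}

\emph{Step 2: families of test functions.} The right side of \eqref{J}
involves $\Xi$ again, but for many test functions at once. We therefore
consider families $\hh=(c_e,h_e)_{e\in E}$, indexed measurably by a
$\sigma$--finite measure space $(E,\mu)$, with $c_e\in[-1,1]$ and
$h_e\in\mathcal T_\eta$. We set
\[
N(\hh)=\int_EN(c_e,h_e)\mu(de),\qquad
\|\hh\|^2=\sup_{y,\ell}\int_Eh_e(y,\ell)^2\mu(de).
\]
We define a new family $T\hh$, indexed by the quadruples $(e,x,\pm,a)$. Its
measure is the product of $\mu$, Lebesgue measure on $[0,1]$, counting measure
on $\{+,-\}$, and $\nu_{1/2}$. Its members are the pairs
$(x,h_e^{c_e,x,\pm,a})$. By \eqref{conv} and Lemma \ref{smooth}, for all
$e,y,\ell$,
\[
\int_0^1dx\sum_\pm\int h_e^{c_e,x,\pm,a}(y,\ell)^2\nu_{1/2}(da)
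\le4\int h_e(y,\ell+b)^2\pi(db).
\]
Moreover $T$ commutes with $\partial_\ell$. So, with $C_1^2=4\pi(\R_+)$,
\begin{equation}\label{T}
\|T\hh\|\le C_1\|\hh\|,\qquad
\|\partial_\ell T\hh\|\le C_1\|\partial_\ell\hh\|.
\end{equation}

We now write \eqref{energy} for $(c_e,h_e)$ and integrate over $e$. By
\eqref{Q}, $\int Q_s\,d\mu\le3\|\hh\|^2\kappa_s^2$. Next, by \eqref{conv},
the kernel $\Pi^{c_e}_{X_s,z}$ is at most $P^0_r+P^2_r$, where
$r=|X_s-z|\le1$ does not depend on $e$. Jensen's inequality and \eqref{tail}
then give
\[
\int_E\int\bar v_{s,z}(a)^2\,\nu_{-1/2}(da)\,\mu(de)
\le2\|\hh\|^2\int e^{1-a/3}\nu_{-1/2}(da)\le C\|\hh\|^2 .
\]
By \eqref{J} and the Cauchy--Schwarz inequality in $(e,\pm,a)$,
\[
\int_E|J_s|d\mu\le C\|\hh\|\kappa_s\Big(\int_E\sum_\pm\int
\Xi_s(h_e^{c_e,X_s,\pm,a})^2\nu_{1/2}(da)\mu(de)\Big)^{1/2}.
\]
By \eqref{occ}, the expected integral over $[0,\tau]$ of the quantity under
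the square root is at most $N(T\hh)$. We have proved that
\begin{equation}\label{rec}
N(\hh)\le3\|\hh\|^2I+C\|\hh\|\sqrt{I\,N(T\hh)}.
\end{equation}

\emph{Step 3: iteration.} Since
$\sup_\ell h(y,\ell)^2\le\int_0^1(\partial_\ell h)^2d\ell$, we have
\[
\Xi_s(h)^2\le\int_0^1\!\!\int_0^1(\partial_\ell h)^2dyd\ell\;
\int_0^1w_s(y)^2dy .
\]
Hence $N(\hh)\le C_2\|\partial_\ell\hh\|^2$ for every family, where $C_2$ is
finite and depends on $X,k,\tau$ only. Let $\hh$ consist of the single pair
$(c,h)$, with mass one, and let $n_j=C_1^{-2j}N(T^j\hh)$. By \eqref{T},
$n^*=\sup_jn_j\le C_2\|\partial_\ell h\|_\infty^2$ is finite. By \eqref{T} and
\eqref{rec},
\[
n_j\le3\|h\|_\infty^2I+CC_1\|h\|_\infty\sqrt{I\,n_{j+1}}.
\]
Taking the supremum over $j$ and solving the quadratic inequality, we obtain
$N(c,h)\le n^*\le C\|h\|_\infty^2I$.
\end{proof}

\section{Strong solutions}\label{sec3}
\subsection{Preliminaries}

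Let $B$ be a Brownian motion in some filtration $(\mathcal F_s)$, and $\rho$ a
finite stopping time. A \emph{solution on $[0,\rho]$} of \eqref{refl} or
\eqref{free} is a continuous semimartingale, stopped at $\rho$, which
satisfies the equation on that interval. A \emph{maximal solution} is a
process defined on $[0,\zeta)$ which is a solution on each $[0,\zeta_n]$,
where
\[
\zeta_n=n\wedge\inf\{s:|H_s|+\sup_yL_s(y)\ge n\},\qquad\zeta=\lim_n\zeta_n .
\]
It is \emph{strong} if it is adapted to the augmented filtration of $B$. Since
$L_s(y)=\lim_nn\int_0^s\one_{\{y\le H_u<y+1/n\}}du$, the drift is a
predictable functional of the path. With $G(y,\ell)=\int_0^\ell g(y,a)da$,
formula \eqref{occ} gives for every $c$
\begin{equation}\label{drift}
\int_0^s\one_{\{H_u>c\}}g(H_u,L_u(H_u))du=\int_c^\infty G(y,L_s(y))dy .
\end{equation}

We shall use two classical results. The first is the balayage formula of
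Az\'ema and Yor \cite[Theorem VI.4.2]{RY}. If $Y$ is a continuous
semimartingale, $\gamma_s=\sup\{u<s:Y_u=0\}$ with $\sup\emptyset=0$, and $F$
is bounded and predictable, then
\[
F_{\gamma_s}Y_s=F_0Y_0+\int_0^sF_{\gamma_u}dY_u .
\]
The second is Lenglart's inequality \cite[Proposition IV.4.7]{RY}. If $A$ and
$A'$ are adapted, continuous, nondecreasing and null at $0$, and
$\E A_T\le\E A'_T$ for all bounded stopping times $T$, then
$\E\sqrt{A_\infty}\le3\,\E\sqrt{A'_\infty}$.

\subsection{The case of a small drift}

\begin{proposition}\label{small}
There is a numerical constant $M_0>0$ with the following property. Let $g$ be
Borel, vanish outside $[0,1]^2$, and satisfy $|g|\le M_0$. Let $\rho\le1$, and
let $H,\bar H$ be two solutions of \eqref{refl} on $[0,\rho]$, with values in
$[0,1]$ and with the same $x_0$ and $B$. Then
\[
\P\big(H=\bar H\text{ on }[0,\rho]\big)\ge\tfrac12 .
\]
\end{proposition}

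We first fix the notation for the proof. Assume $|g|\le M\le1/4$. Let
$\beta_s=g(H_s,L_s(H_s))$, and write $\bar\beta,\bar L,\bar K$ for the objects
attached to $\bar H$. Let $D=H-\bar H$, and for $0<\varepsilon<1/4$ set
\[
\tau=\rho\wedge\inf\Big\{s:\int_0^sD_u^2du\ge\varepsilon^2\Big\},\qquad
\eta=2\varepsilon^{2/3}.
\]
We work on $[0,\tau]$. The process $D$ has finite variation. It is nonpositive
on the support of $dK$, and nonnegative on that of $d\bar K$. Hence
$|D_s|-|D_u|\le s-u$ for $u\le s$. As $D_0=0$, this gives
$|D_s|^3/3\le\int_0^sD_u^2du\le\varepsilon^2$. Therefore
\begin{equation}\label{layer}
|D|\le\eta,\quad\text{and}\quad dK,\ d\bar K\ \text{ are carried by }\
\{H\vee\bar H\le\eta\}.
\end{equation}

For a process $F$ we define the seminorm
\[
\nm F=\E\Big[\Big(\int_0^\tau F_s^2\,(ds+dK_s+d\bar K_s)\Big)^{1/2}\Big].
\]
The equation shows that $\E K_\tau\le2$ and $\E\bar K_\tau\le2$, so that
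\begin{equation}\label{sup}
\nm F\le C\big(\E\sup_{s\le\tau}F_s^2\big)^{1/2}.
\end{equation}
For $c\in[0,1]$ we set, using \eqref{drift},
\begin{align*}
R_s(c)&=\int_0^s\big(\one_{\{H_u>c\}}\beta_u
-\one_{\{\bar H_u>c\}}\bar\beta_u\big)du\\
&=\int_c^1\big[G(y,L_s(y))-G(y,\bar L_s(y))\big]dy ,
\end{align*}
and $\Delta=\sup_c\nm{R(c)}$. This number is finite by \eqref{sup}.

\begin{lemma}\label{le1}
We have $\E\big[(\int_0^\tau D_s^2ds)^{1/2}\big]\le C\Delta$.
\end{lemma}
\begin{proof}
Write $R=R(0)$, so that $D=R+K-\bar K$. Let $\gamma_s$ and $\bar\gamma_s$ be
the last zeros of $H$ and $\bar H$ before $s$. The process $K$ is constant on
$[\gamma_s,s]$, and $D_{\gamma_s}\le0$. Hence $D_s\le R_s-R_{\gamma_s}$, and
by symmetry
\[
|D_s|\le|R_s|+|R_{\gamma_s}|+|R_{\bar\gamma_s}| .
\]
The process $Y=H(2-H)$ is nonnegative, has the same zeros as $H$, and
satisfies
\[
dY_s=2(1-H_s)(dB_s+\beta_sds)+2dK_s-ds .
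\]
We apply the balayage formula with $F=R^2$. Since $R_0=0$, $|\beta|\le1/4$,
and $\gamma_s=s$ for $dK$--almost every $s$, we get for all stopping times
$T\le\tau$
\[
0\le\E[R_{\gamma_T}^2Y_T]
\le2\,\E\int_0^TR_s^2dK_s-\frac12\E\int_0^TR_{\gamma_s}^2ds .
\]
By Lenglart's inequality,
$\E[(\int_0^\tau R_{\gamma_s}^2ds)^{1/2}]\le6\nm R$. The same holds for
$\bar\gamma$.
\end{proof}

We next estimate $\Delta$, treating separately the levels below and above
$\eta$.

\begin{lemma}\label{le2}
We have $\nm{\int_0^\eta|L(y)-\bar L(y)|dy}\le C(\varepsilon+\Delta)$.
\end{lemma}
\begin{proof}
Let $m_s(y)=\int_0^s(\one_{\{H_u>y\}}-\one_{\{\bar H_u>y\}})dB_u$. By Tanaka's
formula and \eqref{layer},
\[
\tfrac12|L_s(y)-\bar L_s(y)|\le\eta+|R_s(y)|+|m_s(y)| .
\]
The first two terms contribute at most $C\eta^2+\Delta\le C\varepsilon+\Delta$.
Tanaka's formula also gives $\sup_y\E L_\tau(y)\le C$. By Doob's inequality,
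the Cauchy--Schwarz inequality and \eqref{occ},
\[
\E\int_0^\eta\sup_{s\le\tau}m_s(y)^2dy
\le4\,\E\int_0^\tau|D_s|\one_{\{H_s\le2\eta\}}ds\le C\varepsilon\sqrt\eta .
\]
By \eqref{sup}, the third term contributes at most
$C(\varepsilon\eta^{3/2})^{1/2}\le C\varepsilon$.
\end{proof}

\begin{lemma}\label{le3}
Let $h\in\mathcal T_\eta$ with $|h|\le M$, and
$\Phi(y,\ell)=\int_0^\ell h(y,a)da$. Then
\[
\nm{\int_\eta^1\big[\Phi(y,L(y))-\Phi(y,\bar L(y))\big]dy}
\le CM(\varepsilon+\Delta).
\]
\end{lemma}
\begin{proof}
We pass from $\bar H$ to $H$ in $n$ small steps. For $0\le i\le n$ let
$\theta_i=i/n$ and
\[
(X^i,\beta^i,K^i)=\theta_i(H,\beta,K)+(1-\theta_i)(\bar H,\bar\beta,\bar K),
\qquad B^i_s=B_s+\int_0^{s\wedge\tau}\beta^i_udu .
\]
Then $X^i=x_0+B^i+K^i$ takes values in $[0,1]$, and by \eqref{layer} the
measure $dK^i$ is carried by $\{X^i\le\eta\}$. Let $L^i$ be the local times of
$X^i$. By the trapezoidal rule,
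\begin{equation}\label{trap}
\Big|\Phi(y,L^{i+1})-\Phi(y,L^i)
-\frac12\sum_{j=i}^{i+1}h(y,L^j)(L^{i+1}-L^i)\Big|
\le\|\partial_\ell^2h\|_\infty|L^{i+1}-L^i|^3,
\end{equation}
all local times being taken at time $s$ and level $y$.

Let $k^i_s(y)=\one_{\{X^{i+1}_s>y\}}-\one_{\{X^i_s>y\}}$, so that
$\int_0^1|k^i_s(y)|dy=|D_s|/n$. Let $j$ be one of $i,i+1$, and $j'$ the other.
For $y>\eta$, Tanaka's formula gives
\begin{equation}\label{tan}
\tfrac12\big(L^{i+1}_s(y)-L^i_s(y)\big)=q^{i,j}_s(y)-w^{i,j}_s(y),
\end{equation}
where $w^{i,j}_s(y)=\int_0^sk^i_u(y)dB^j_u$ and
\[
q^{i,j}_s(y)=(X^{i+1}_s-y)^+-(X^i_s-y)^+
-\frac1n\int_0^s\one_{\{X^{j'}_u>y\}}(\beta_u-\bar\beta_u)du .
\]
We insert \eqref{tan} in the left side of \eqref{trap}, integrate over
$y\in(\eta,1]$ and sum over $i$. There are three kinds of terms.

\emph{The remainders.} By Tanaka's formula, $\E L^i_\tau(z)^3\le C$ for all
$i$ and $z$. Moreover
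\[
\int_0^\tau|k^i_s(y)|ds\le1\wedge\int_{y-1/n}^{y+1/n}L^i_\tau(z)dz .
\]
The Burkholder--Davis--Gundy inequality and $|\beta^j|\le1$ then yield
\begin{equation}\label{six}
\E\sup_{s\le\tau}|w^{i,j}_s(y)|^6\le Cn^{-3}.
\end{equation}
Also $|q^{i,j}|\le2/n$. By \eqref{sup},
$\nm{\int_\eta^1|L^{i+1}-L^i|^3dy}\le Cn^{-3/2}$. The sum of the $n$
remainders therefore tends to $0$ as $n\to\infty$.

\emph{The terms with $q^{i,j}$.} Since $X^{j'}$ lies between $H$ and
$\bar H$,
\[
\int_0^1\Big|\int_0^s\one_{\{X^{j'}_u>y\}}(\beta_u-\bar\beta_u)du
-R_s(y)\Big|dy\le M\int_0^s|D_u|du\le\varepsilon .
\]
Hence
\[
\int_\eta^1|q^{i,j}_s(y)|dy\le\frac1n\Big(|D_s|\one_{\{H_s\vee\bar H_s>\eta\}}
+\int_0^1|R_s(y)|dy+\varepsilon\Big).
\]
By \eqref{layer}, the first term in the bracket vanishes on the supports of
$dK$ and $d\bar K$, so its seminorm is at most $\varepsilon$. As $|h|\le M$,
the terms with $q^{i,j}$ contribute at most $CM(\varepsilon+\Delta)$ in all.

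\emph{The terms with $w^{i,j}$.} These are
$\Xi^{i,j}_s=\int_0^1h(y,L^j_s(y))w^{i,j}_s(y)dy$. The two terms with
$j\in\{0,n\}$ tend to $0$, by \eqref{six} and \eqref{sup}. Let $0<j<n$. By
Girsanov's theorem, $B^j$ is a Brownian motion under an equivalent probability
$\P^j$ such that $\E^j[(d\P/d\P^j)^2]\le e^{M^2}$. Theorem \ref{th1} applies
to $X^j$ under $\P^j$, and gives
\[
\E^j\int_0^\tau(\Xi^{i,j}_s)^2(ds+dK^j_s)
\le CM^2\,\E^j\int_0^\tau\frac{D_s^2}{n^2}ds
\le\frac{CM^2\varepsilon^2}{n^2}.
\]
Let $\delta_j=\theta_j\wedge(1-\theta_j)$. Then
$ds+dK+d\bar K\le\delta_j^{-1}(ds+dK^j)$, and the Cauchy--Schwarz inequality
gives
\[
\nm{\Xi^{i,j}}\le\frac{CM\varepsilon}{n\sqrt{\delta_j}}.
\]
Since $\sum_{0<j<n}(n\sqrt{\delta_j})^{-1}\le C$, these terms contribute at
most $CM\varepsilon$. We conclude by letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Fix $c\in[0,1]$. Let $\chi_m$ be a smooth probability density with support in
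$(0,1/m)$, and
\[
h_m(y,\ell)=\one_{\{y>c\vee\eta\}}\int g(y,\ell+a)\chi_m(a)da .
\]
Then $h_m\in\mathcal T_\eta$, $|h_m|\le M$, and
$h_m\to g\one_{\{y>c\vee\eta\}}$ in $L^1([0,1]^2)$. So the primitives $\Phi_m$
of $h_m$ satisfy $\int_{c\vee\eta}^1\sup_\ell|\Phi_m-G|dy\to0$, and Lemma
\ref{le3} yields $\nm{R(c\vee\eta)}\le CM(\varepsilon+\Delta)$. Moreover
\[
|R_s(c)-R_s(c\vee\eta)|\le M\int_0^\eta|L_s(y)-\bar L_s(y)|dy .
\]
With Lemma \ref{le2}, we obtain $\Delta\le CM(\varepsilon+\Delta)$. If $M$ is
small enough, this gives $\Delta\le CM\varepsilon$. By Lemma \ref{le1},
\[
\varepsilon\,\P\Big(\int_0^\rho D_s^2ds\ge\varepsilon^2\Big)
\le\E\Big[\Big(\int_0^\tau D_s^2ds\Big)^{1/2}\Big]\le CM\varepsilon .
\]
We divide by $\varepsilon$ and let $\varepsilon\to0$. The probability that $H$
and $\bar H$ differ on $[0,\rho]$ is thus at most $CM$, which is at most $1/2$
for small $M$.
\end{proof}

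\subsection{The general case}

We are ready for the main result.

\begin{theorem}\label{th2}
Assume (H), and consider either \eqref{refl} with $x_0\ge0$, or \eqref{free}
with $x_0\in\R$.
\begin{itemize}
\item[\rm 1)] Two solutions on $[0,\rho]$ with the same $x_0$ and the same $B$
coincide a.s.
\item[\rm 2)] For any Brownian motion $B$ there is a unique maximal solution,
and it is strong. If $g$ is bounded, then $\zeta=\infty$ a.s., and $H$ and $B$
generate the same augmented filtration.
\end{itemize}
\end{theorem}
\begin{proof}
1) By stopping, we may assume that $g$ and $\rho$ are bounded. Let
$\sigma=\rho\wedge\inf\{s:H_s\ne\bar H_s\}$, and suppose that
$\P(\sigma<\rho)>0$. We have $H_\sigma=\bar H_\sigma$ and
$L_\sigma=\bar L_\sigma$. Consider a regular conditional law, given
$\mathcal F_\sigma$, of
\[
\big(H_{\sigma+\cdot},\ \bar H_{\sigma+\cdot},\
B_{\sigma+\cdot}-B_\sigma,\ \rho-\sigma\big).
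\]
Almost surely, under this law the third coordinate is a Brownian motion in the
canonical filtration. The first two coordinates solve the equation with the
now deterministic starting point $H_\sigma$ and coefficient
$g(y,L_\sigma(y)+\ell)$. Choosing a typical point of $\{\sigma<\rho\}$, we
obtain a bounded $g$ and two solutions on $[0,\rho]$, with the same $x_0$ and
$B$, such that
\begin{equation}\label{split}
\rho>0\quad\text{and}\quad\inf\{s:H_s\ne\bar H_s\}=0\qquad\text{a.s.}
\end{equation}

The scaling $H_s\mapsto bH_{s/b^2}$ preserves \eqref{split}, and replaces $g$
by $b^{-1}g(y/b,\ell/b)$. Taking $b$ large, we may assume $|g|\le M_0$. If the
equation is \eqref{refl} and $x_0=0$, we stop when one of the solutions
reaches $1$. In the other cases we stop before any reflection occurs,
translate $x_0$ to $1/2$, and stop when one of the solutions leaves $(0,1)$;
both then solve \eqref{refl} with $K=0$. We also stop at time $1$, and when
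one of the local times reaches $1$. The new $\rho$ is still positive, and $g$
may be replaced by $g\one_{[0,1]^2}$. Now Proposition \ref{small} contradicts
\eqref{split}.

2) If $g$ is bounded, Girsanov's theorem, applied to Brownian motion or to
reflected Brownian motion, gives a weak solution on $\R_+$. By 1) and the
Yamada--Watanabe theorem for predictable coefficients
\cite[Theorem IX.1.7]{RY}, there is a strong solution. (For \eqref{refl},
apply that theorem to $H-K$, of which $H$ is the Skorokhod reflection.)
Conversely, the equation expresses $B$ as an adapted functional of $H$. In
general, let $H^n$ be the strong solution with coefficient
$g\one_{\{|y|\le n,\,\ell\le n\}}$. By 1), $H^{n+1}=H^n$ up to the time
$\zeta_n$ of $H^n$. These processes define the maximal solution, which is
unique by 1).
\end{proof}

The solutions for all coefficients can thus be built from one Brownian motion.
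This coupling is continuous in $g$. (Continuity of the law is proved in
\cite[Section 2]{RS}.)

\begin{theorem}\label{th3}
Let $g_n,g$ be uniformly bounded Borel functions with $g_n\to g$ a.e. Let
$H^n,H$ be the corresponding solutions of \eqref{refl}, or of \eqref{free},
with the same $x_0$ and $B$. Then for all $s_0>0$,
$\sup_{s\le s_0}|H^n_s-H_s|\to0$ in probability.
\end{theorem}
\begin{proof}
We work in $C([0,s_0])$ with the uniform norm. Let $\mathbb W$ be the law of
the solution without drift. By \eqref{occ}, $\mathbb W$--a.s.,
\[
\int_0^{s_0}(g_n-g)^2(\omega_s,L_s(\omega_s))ds
=\int_\R dy\int_0^{L_{s_0}(y)}(g_n-g)^2(y,\ell)d\ell\longrightarrow0 .
\]
So the Girsanov densities converge, and the law of $H^n$ tends to that of $H$
in total variation. The equations read $B=\Psi_n(H^n)=\Psi(H)$, and the same
display shows that $\Psi_n\to\Psi$, $\mathbb W$--a.s. Hence $(H^n,B)$
converges in law to $(H,B)$. By Theorem \ref{th2}, $H$ is a measurable
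function of $B$. Given $\delta>0$, there is therefore a continuous map $F$
with $\E[1\wedge\|H-F(B)\|]<\delta$. Then
$\E[1\wedge\|H^n-F(B)\|]<\delta$ for large $n$, and the result follows.
\end{proof}

\subsection{The forest with infinitely many ancestors}

Theorem \ref{th2} applies to \eqref{explo} whenever $f$ is locally Lipschitz.
By \eqref{drift}, the choice of a version of $f'$ does not matter. Let
$S^x=\inf\{s:L_s(0)>x\}$. The theorem of Ba, Pardoux \cite{BP} states the
following. If $f$ is $C^1$, satisfies (H1), and is negative near infinity,
then $S^x<\zeta$ a.s., and the field $\{L_{S^x}(t),\ t,x\ge0\}$ has the law of
the solution of \eqref{pop}. The criteria of \cite{LP} then become statements
about a single strong solution.

\begin{corollary}\label{forest}
Assume that $f$ is $C^1$, satisfies (H1), and is negative on $[a_0,\infty)$.
Then the path $(H_s,\ s<\zeta)$, which codes the forest of all the ancestors,
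is a measurable function of $B$. Moreover:
\begin{itemize}
\item[\rm 1)] $H$ is a.s. bounded if $\int_{a_0}^\infty dx/|f(x)|<\infty$, and
a.s. unbounded otherwise.
\item[\rm 2)] If $f(x)/x$ also satisfies (H1), then $\zeta$ is a.s. finite if
$\int_{a_0}^\infty x\,dx/|f(x)|<\infty$, and a.s. infinite otherwise.
\end{itemize}
\end{corollary}
\begin{proof}
Measurability is Theorem \ref{th2}. Since $L_{S^x}(0)=x$, we have
$\zeta=\sup_xS^x$. By \eqref{occ},
\[
\sup_{s\le S^x}H_s=\sup\{t:L_{S^x}(t)>0\},\qquad
S^x=\int_0^\infty L_{S^x}(t)dt .
\]
These are the extinction time and the total mass of $Z^x$. By Theorems 6, 7
and 8 of \cite{LP}, each of them stays a.s. bounded as $x\to\infty$ when the
corresponding integral converges, and tends a.s. to infinity otherwise.
\end{proof}

\section{Some examples}\label{sec4}

\begin{example}
For the logistic interaction $f(x)=ax-bx^2$, $a,b>0$, the equation of
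\cite{LPW,PW} is
\[
H_s=B_s+\frac12L_s(0)+\frac a2s-b\int_0^sL_u(H_u)du .
\]
The weak solution constructed there is strong and pathwise unique. For
$f(x)=-x^\alpha$ with $\alpha>1$, Corollary \ref{forest} shows that the strong
solution is bounded, and that it explores the whole forest in finite time if
and only if $\alpha>2$.
\end{example}

\begin{example}
The equation $dH_s=dB_s+\delta\one_{\{L_s(H_s)\le1\}}ds$ is the continuous
analogue of the cookie random walk. By \cite{RS}, its solution is recurrent if
$|\delta|\le1$ and transient otherwise. In both regimes it generates the same
filtration as $B$.
\end{example}

\begin{example}
Let $g(y,\ell)=1/y$ if $0<|y|<1$ and $\ell\le|y|\log(1/|y|)$, and $g=0$
otherwise. For all $p<2$,
\[
\iint|g|^pdyd\ell=2\int_0^1y^{1-p}\log(1/y)dy<\infty .
\]
Let $Y^\pm$ be the Bessel processes of dimension $3$ started from $0$ and
driven by $\pm B$. Both $H=Y^+$ and $H=-Y^-$ satisfy
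$H_s=B_s+\int_0^sdu/H_u$. The total local time of $Y^\pm$ is a squared Bessel
process of dimension $2$ in the level $y$, started from $0$
\cite[Chapter XI, \S2]{RY}. By the law of the iterated logarithm, it is a.s.
smaller than $y\log(1/y)$ for all small $y>0$. Hence $Y^+$ and $-Y^-$ both
solve \eqref{free} up to a positive stopping time, and they have opposite
signs. So part 1) of Theorem \ref{th2} fails if (H) is replaced by $g\in L^p$,
for any $p<2$.
\end{example}

\end{document}
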